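\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage[boxed]{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\lcu}{\operatorname*{lcu}}
\renewcommand{\vec}{\mathbf}

\title{Weighted $k$-\textsc{Path} in Almost $O^*(2^k)$ Deterministic Time:\\ A Short Proof via One-Block Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nederlof (FOCS 2025) showed that \textsc{Weighted Directed $k$-Path} can be solved deterministically in $2^{k+O(\sqrt{k}\log^2k)}(n+m)\log n$ time. We give a simpler algorithm and proof. The algorithm keeps one actual path for each member of a product family of separating sets. When a path gains a vertex, it is offered only to the separators that agree with its present one outside a single block. Correctness follows from one exchange argument, without the inversion step or the two-sided invariant of the original proof. The run time improves to $2^{k+O(\sqrt{k\log k})}(n+m)\log n$.

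With one further formula, the same exchange argument also gives Nederlof's dynamic representative sets over general idempotent semirings.
\end{abstract}

\section{Introduction}

A dynamic program may discard a partial solution if, for every possible continuation, some partial solution that it keeps does at least as well. Algorithms built on this principle are usually deterministic and handle weights at no extra cost. For a long time they were nevertheless slower than randomized algebraic algorithms, because deciding what to discard was expensive. Nederlof~\cite{Ned25} closed this gap, up to a subexponential factor, for directed $k$-\textsc{Path} and related problems. In this paper we show that an elementary exchange argument suffices to close it.

\subsection{The Weighted $k$-\textsc{Path} Problem.}

\noindent\fbox{\begin{minipage}{0.96\columnwidth}
\textsc{Weighted Directed $k$-Path}\\
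\textbf{Input:} A digraph $G=([n],E)$ with $m$ edges, weights $w:E\to\mathbb{N}$, and an integer $k$.\\
\textbf{Task:} Find a simple path on $k$ vertices of least total weight, if one exists.
\end{minipage}}
\medskip

\begin{theorem}\label{thm:kpath}
On a word RAM whose words can hold an edge weight, \textsc{Weighted Directed $k$-Path} can be solved deterministically in $2^{k+O(\sqrt{k\log k})}(n+m)\log n$ time.
\end{theorem}

This is~\cite[Theorem 1.1]{Ned25} with a smaller lower order term. Table~\ref{tab} lists some earlier bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Run time & Deterministic & Weights & Reference\\
\hline\hline
$2^k$ & no & no & \cite{Wil09}, building on \cite{Kou08}\\
$2.62^k$ & yes & yes & \cite{FLPS16,SZ16}\\
$2.60^k$ & yes & yes & \cite{Zeh15}\\
$2.56^k$ & yes & yes & \cite{Tsu19}\\
$2^{k+O(\sqrt{k}\log^2k)}$ & yes & yes & \cite{Ned25}\\
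\hline
$2^{k+O(\sqrt{k\log k})}$ & yes & yes & this paper\\
\hline
\end{tabular}
\caption{Algorithms for directed $k$-\textsc{Path}, up to polynomial factors.}
\label{tab}
\end{table}

\subsection{Representative sets for $k$-\textsc{Path}.}

Call sets $A$ and $B$ \emph{compatible} if $A\cap B=\emptyset$ and $|A|+|B|\le k$. Think of $A$ as the vertices a path has visited and of $B$ as those it has yet to visit. A subfamily of a family of weighted sets is \emph{representative} if, for every $B$, it retains a lightest set compatible with $B$ whenever there is one.

A standard way to find such a subfamily~\cite{FLPS16} is to fix a collection of \emph{separators} such that every compatible pair has a separator $F$ with $A\subseteq F$ and $B\cap F=\emptyset$. One then keeps, for each $F$, the lightest set contained in $F$. About $2^k$ separators suffice. The bottleneck is that each new set lies in exponentially many separators and is offered to all of them.

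\subsection{Intuition behind our proof of Theorem~\ref{thm:kpath}.}

Cut the vertices into blocks, each containing few vertices of the optimal path, and let a separator consist of one independent choice per block. Suppose that the cell of a separator $F$ holds a path $P$ that can replace a prefix of the optimal path at no extra cost, and that $F$ avoids the remaining vertices $B$ of the optimal path. Let $e\in B$ be the next vertex. We need a separator that contains $P$ and $e$ and avoids $B\setminus\{e\}$.

We do not know $B$. However, \emph{$F$ already does the job in every block except the one containing $e$}. So we try the $2^{o(k)}$ ways of changing $F$ in that block, and offer the extended path to each resulting separator that contains it. One of these avoids $B\setminus\{e\}$. The path that wins its cell is at least as light as ours, and it also avoids $B\setminus\{e\}$, because it lies inside the separator. The argument can therefore be repeated.

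A cell now need not hold the lightest set contained in its separator. This does no harm, as one good cell for each $B$ is enough.

\subsection{Dynamic Representative Sets beyond $k$-\textsc{Path}.}

Like~\cite{Ned25}, we package the argument as a data structure (Theorem~\ref{thm:drs}). Nederlof also allows weights from a partially ordered semiring, where a lightest set need not exist. We recover that version too (Theorem~\ref{thm:semi}), and with it his second application, whose terms are defined in Section~\ref{sec:circ}.

\begin{theorem}\label{thm:mul}
Let $C$ be a $d$-skewed circuit in $n$ variables over an additively idempotent semiring. The sum of the coefficients of its multilinear monomials of degree $k$ can be computed deterministically with $2^{k+O(\sqrt{k}\log^{3/2}k)}(n+d|C|)\log n$ time and semiring operations.
\end{theorem}

\subsection{Related work and comparison with our approach.}

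Representative sets were introduced for $k$-\textsc{Path} by Monien~\cite{Mon85}. Hashing to $k^2$ values, cutting the range into intervals, and multiplying small universal families are techniques from~\cite{AYZ95,NSS95}. Fomin et al.~\cite{FLPS16} used them to build separators and stored one set per separator. Products in which an element affects only one coordinate also appear in recent automata for repetition-free words~\cite{Ben26}.

The closest work is~\cite{Ned25}, which to our knowledge contains the only previous proof of a deterministic $2^{k+o(k)}$ bound for the problem. Our labels are essentially the index set of its matrix factorization, and the idea of updating one block at a time is Nederlof's. His cells hold only numbers. To insert an element, he reconstructs weights of sets from these numbers by a lossy inversion. He controls the loss with an upper and a lower invariant, and carries both through commutation identities for Kronecker products.

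What is new here is that sets are pushed forward from the cell where they are stored, under the weak invariant of Definition~\ref{def:rep}. Nothing has to be reconstructed, and every stored path is genuine. Thus the inversion, one of the two invariants, and the matrix identities all disappear from the proof of Theorem~\ref{thm:kpath}. The only result we use without proof is the hashing in Lemma~\ref{lem:hash}. For general semirings we use an order dual of Nederlof's update, which our exchange lemma verifies in a few lines.

\subsection*{Organization.}
Section~\ref{sec:prel} collects two standard tools. Section~\ref{sec:state} states the data structure and derives the applications, and Section~\ref{sec:imp} implements it. A reader interested only in Theorem~\ref{thm:kpath} can skip Sections~\ref{sec:circ} and~\ref{sec:semi}.

\section{Preliminaries and notation}\label{sec:prel}

We write $[n]=\{1,\ldots,n\}$, take logarithms to base $2$, and assume $2\le k\le n$. The notation $A+e$ means $A\cup\{e\}$ and is used only when $e\notin A$. Table indices and sums of $k$ weights occupy $k^{O(1)}$ words, a factor that all our bounds absorb.

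\begin{lemma}[\cite{AYZ95}; see also {\cite[Section 5.6]{CFK15}}]\label{lem:hash}
In $k^{O(1)}n\log n$ time one can tabulate a family $\cH$ of $k^{O(1)}\log n$ functions $[n]\to[k^2]$ such that each set of at most $k$ elements of $[n]$ is mapped injectively by some $h\in\cH$.
\end{lemma}

The second tool is the usual greedy construction of a universal family (cf.~\cite{NSS95}).

\begin{lemma}\label{lem:uni}
For $2\le s\le u$, one can compute in $u^{O(s)}$ time a family $\cF$ of $O(2^ss\log u)$ subsets of $[u]$ with the following property. For all disjoint $X,Y\subseteq[u]$ with $|X|+|Y|\le s$, some $F\in\cF$ satisfies $X\subseteq F$ and $Y\cap F=\emptyset$.
\end{lemma}

\begin{proof}
List the $M\le(2u+1)^s$ pairs $(X,Y)$. A uniformly random $F$ serves each pair with probability at least $2^{-s}$. Decide the membership of $1,\ldots,u$ in $F$ in turn, never decreasing the conditional expectation of the number of listed pairs served. This gives a set $F$ that serves at least a $2^{-s}$ fraction of the list. Add it to $\cF$, delete the served pairs, and repeat. The list is empty after at most $2^s\ln M+1$ rounds.
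\end{proof}

\section{Dynamic Representative Sets: Statement and Applications}\label{sec:state}

A \emph{weighted family} $\cA$ is a set of pairs $(A,x)$, where $A\subseteq[n]$ and $x\in\mathbb{N}$ is the weight. For $e\in[n]$ and $y\in\mathbb{N}$, define
\[
\cA\oplus(e,y):=\{(A+e,\;x+y) : (A,x)\in\cA,\ e\notin A\}.
\]

\begin{theorem}[Dynamic representative set]\label{thm:drs}
After $k^{O(1)}n\log n+2^{o(k)}$ preprocessing time, weighted families whose weights fit in $k^{O(1)}$ words can be represented by tables so that each of the following takes $2^{k+O(\sqrt{k\log k})}\log n$ deterministic time.
\begin{itemize}
\item $\mathsf{init}$: create a table for the empty family or for $\{(\emptyset,0)\}$.
\item $\mathsf{union}$: from tables for $\cA$ and $\cA'$, compute a table for $\cA\cup\cA'$.
\item $\mathsf{convolve}$: from a table for $\cA$ and a pair $(e,y)$, compute a table for $\cA\oplus(e,y)$.
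\item $\mathsf{query}$: from a table for $\cA$ and a set $B$, find a lightest $(A,x)\in\cA$ with $A$ compatible with $B$, or report that there is none.
\end{itemize}
\end{theorem}

\subsection{Application to \textsc{Weighted Directed $k$-Path}.}

\begin{proof}[Proof of Theorem~\ref{thm:kpath}]
Let $\cA_{v,j}$ consist of the pairs (vertex set, weight) of the simple paths that have $j$ vertices and end at $v$. Then
\[
\cA_{v,1}=\{(\emptyset,0)\}\oplus(v,0),\qquad
\cA_{v,j}=\bigcup_{(z,v)\in E}\cA_{z,j-1}\oplus(v,w(z,v))\quad(2\le j\le k).
\]
Compute tables for these families and for $\bigcup_v\cA_{v,k}$, and query the last one with $B=\emptyset$. This takes $O(k(n+m))$ operations of Theorem~\ref{thm:drs}. The implementation lists the elements of each set in order of insertion, so the query returns the path itself.
\end{proof}

\subsection{Application to skewed circuits over semirings.}\label{sec:circ}

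Let $\bS$ be a semiring with identities $\bar0,\bar1$ in which $a+a=a$ for all $a$. Order it by $a\preceq b$ if $a+b=a$, and order vectors entrywise. Addition and multiplication are monotone. A sum is the greatest lower bound of its terms, and the empty sum $\bar0$ is the largest element. As in~\cite{Ned25}, we assume that least upper bounds exist (as they do for finite $\bS$), write $\lcu$ for them, and count $\lcu$ as a semiring operation.

Define $\{\bar0,\bar1\}$-matrices indexed by subsets of $[n]$ as follows: $\vec D[A,B]=\bar1$ iff $A$ and $B$ are compatible, and $\vec C_e[A,A']=\bar1$ iff $e\notin A$ and $A'=A+e$. The next statement is~\cite[Theorem 3.2]{Ned25}, again with smaller lower order terms.

\begin{theorem}\label{thm:semi}
There is a factorization $\vec D=\vec L\vec R$ into $\{\bar0,\bar1\}$-matrices, of inner dimension $r\le2^{k+O(\sqrt{k\log k})}\log n$, such that after $2^{O(\sqrt k\log^{3/2}k)}n\log n$ preprocessing time:
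\begin{enumerate}
\item[\textup{(P1)}] Each entry of $\vec L$ and $\vec R$ can be evaluated in $k^{O(1)}$ time.
\item[\textup{(P2)}] Given $\vec b\in\bS^r$ and $e\in[n]$, one can compute with $2^{k+O(\sqrt k\log^{3/2}k)}\log n$ time and semiring operations a vector $\vec b'$ such that $\vec b\vec R\vec C_e^\intercal\preceq\vec b'\vec R$, and such that $\vec b'\preceq\vec a\vec C_e\vec L$ for every $\vec a$ with $\vec b\preceq\vec a\vec L$.
\end{enumerate}
\end{theorem}

Consider arithmetic circuits over $\bS$ whose variables commute with each other and with scalars, and let $|C|$ count the gates and wires of $C$. A circuit is \emph{$d$-skewed} if each product gate has two factors, one of which has at most $d$ monomials. We take this factor to be given as a list of monomials; in~\cite{Ned25} the lists are supplied by a preprocessing step from~\cite{LSZ21}. The following derivation is Nederlof's, and we include it for completeness.

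\begin{proof}[Proof of Theorem~\ref{thm:mul}]
Say that $\vec b$ \emph{encodes} $\vec a$ if $\vec a\vec D\preceq\vec b\vec R$ and $\vec b\preceq\vec a\vec L$. In that case $\vec b\vec R=\vec a\vec D$. Any $\vec a$ is encoded by $\vec a\vec L$, and encodings are preserved by sums and by left or right scalar multiples. Moreover $\vec C_e\vec D=\vec D\vec C_e^\intercal$, since both have $\bar1$ at $(A,B)$ exactly when $A,B,\{e\}$ are pairwise disjoint and of total size at most $k$. So if $\vec b$ encodes $\vec a$, then (P2) produces an encoding of $\vec a\vec C_e$.

For a gate $g$ and $0\le j\le k$, let $\vec a_{g,j}$ be the vector of coefficients of its multilinear monomials of degree $j$. We encode these vectors in topological order. The constant $\bar1$ is encoded by row $\emptyset$ of $\vec L$, and sum gates add encodings. Multiplying by a multilinear monomial $c\,x_{e_1}\cdots x_{e_z}$ amounts to applying $\vec C_{e_1},\ldots,\vec C_{e_z}$ and the scalar $c$. This handles input gates, and it handles product gates by summing over the listed multilinear monomials of degree at most $k$. In total we use $O(k^2d|C|)$ vector operations. The answer is $(\vec a_{g,k}\vec D)[\emptyset]=(\vec b\vec R)[\emptyset]$, where $g$ is the output gate and $\vec b$ encodes $\vec a_{g,k}$.
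\end{proof}

\section{Dynamic Representative Sets: Implementation}\label{sec:imp}

\subsection{Labels and the exchange lemma.}

\noindent\textbf{Preprocessing.}
Set $u:=k^2$, $s:=\lceil\sqrt{k\log k}\,\rceil$ and $t:=\lceil k/s\rceil$, and fix \emph{capacities} $k_1,\ldots,k_t\in[s]$ with sum $k$. Compute $\cH$ and $\cF$ by Lemmas~\ref{lem:hash} and~\ref{lem:uni}. This takes $k^{O(1)}n\log n+k^{O(s)}$ time, and $k^{O(s)}=2^{O(\sqrt k\log^{3/2}k)}=2^{o(k)}$.

\medskip\noindent\textbf{Labels.}
A \emph{frame} is a function $h\in\cH$ together with a partition of $[u]$ into consecutive, possibly empty, intervals $I_1,\ldots,I_t$. It cuts $[n]$ into the \emph{blocks} $V_i:=h^{-1}(I_i)$. For $X\subseteq[n]$ we write $X_i:=X\cap V_i$.

A \emph{label} $\lambda$ is a frame together with, for each $i\in[t]$, a pair $(F_i,p_i)\in\cF\times\{0,\ldots,k_i\}$. We say that
\begin{align*}
&A\text{ is \emph{inside} }\lambda&&\text{if $h$ is injective on $A$ and, for all $i$,}&&h(A_i)\subseteq F_i,&&|A_i|\le p_i;\\
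&B\text{ is \emph{outside} }\lambda&&\text{if $h$ is injective on $B$ and, for all $i$,}&&h(B_i)\cap F_i=\emptyset,&&|B_i|\le k_i-p_i.
\end{align*}
If both hold, then $\lambda$ \emph{separates} $(A,B)$. Either condition can be tested in $k^{O(1)}$ time, as both fail for sets of more than $k$ elements.

For $e\in V_i$, let $N(\lambda,e)$ be the set of labels that agree with $\lambda$ except possibly in the pair $(F_i,p_i)$. Since $st<k+s$ and $t\log k=O(s)$, the number $r$ of labels and the size of $N(\lambda,e)$ satisfy
\begin{equation}\label{eq:count}
\begin{aligned}
r&\le|\cH|\,(u+1)^t\,\big((s+1)|\cF|\big)^t\le2^{st}k^{O(t)}\log n\le2^{k+O(s)}\log n,\\
|N(\lambda,e)|&\le(s+1)|\cF|\le2^{O(s)}.
\end{aligned}
\end{equation}

\begin{lemma}[Exchange lemma]\label{lem:ex}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Sets $A$ and $B$ are compatible if and only if some label separates $(A,B)$.
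\item[\textup{(b)}] Let $\lambda$ separate $(A,B)$, and obtain $(A',B')$ by moving an element $e$ from one of the two sets to the other. Then some $\mu\in N(\lambda,e)$ separates $(A',B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a frame \emph{good} for a set $S$ if $h$ is injective on $S$ and $|S_i|\le k_i$ for all $i$. If $\lambda$ separates $(A,B)$, then $h(A)\cap h(B)=\emptyset$, so $A$ and $B$ are disjoint and the frame of $\lambda$ is good for $A\cup B$. Conversely, if $A$ and $B$ are disjoint and a frame is good for $A\cup B$, then the conditions for any block $i$ can be met: take $p_i=|A_i|$, and obtain $F_i$ from Lemma~\ref{lem:uni} applied to $h(A_i)$ and $h(B_i)$.

(a) A separated pair is compatible because $\sum_ik_i=k$. Given a compatible pair, choose $h\in\cH$ injective on $A\cup B$. Cut $[u]$ from left to right so that $I_i$ receives at most $k_i$ elements of $h(A\cup B)$. This frame is good for $A\cup B$, so we can choose a suitable pair for every block.

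(b) The frame of $\lambda$ is good for $A\cup B=A'\cup B'$. Choose a new pair for the block of $e$. In all other blocks the two sets have not changed, so we keep the old pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:drs}.}

A \emph{table} has one cell for each label $\lambda$. The cell is empty or stores a single pair $(A,x)$ with $A$ inside $\lambda$. We keep $A$ as a list in order of insertion.

\begin{definition}\label{def:rep}
A table \emph{represents} $\cA$ if it stores only pairs from $\cA$ and
\begin{quote}
$(\star)$\ \ whenever $(A,x)\in\cA$ and $B$ is compatible with $A$, there is a label $\lambda$ such that $B$ is outside $\lambda$ and the cell of $\lambda$ stores a pair of weight at most $x$.
\end{quote}
\end{definition}

Three of the operations are immediate. For $\mathsf{init}$, leave all cells empty, or store $(\emptyset,0)$ in all of them; in the latter case $(\star)$ holds by Lemma~\ref{lem:ex}(a). For $\mathsf{union}$, keep the lighter pair in each cell, counting an empty cell as infinitely heavy. For $\mathsf{query}$, return the lightest stored pair whose set is compatible with $B$. This is correct because, by Lemma~\ref{lem:ex}(a), the set provided by $(\star)$ is compatible with $B$.

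\medskip\noindent\textbf{Element convolution.}
The remaining operation is Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{$\mathsf{convolve}(T,e,y)$}\label{alg}
\begin{algorithmic}[1]
\STATE Let $T'$ be an empty table.
\FOR{each label $\lambda$ whose cell in $T$ stores a pair $(A,x)$ with $e\notin A$}
\FOR{each $\mu\in N(\lambda,e)$ such that $A+e$ is inside $\mu$}
\STATE Store $(A+e,\;x+y)$ in $T'[\mu]$, unless that cell already holds a lighter pair.
\ENDFOR
\ENDFOR
\STATE \textbf{return} $T'$
\end{algorithmic}
\end{algorithm}

Suppose that $T$ represents $\cA$. Every pair stored in $T'$ belongs to $\cA\oplus(e,y)$. To check $(\star)$, let $(A,x)\in\cA$ with $e\notin A$, and let $B$ be compatible with $A+e$. Then $B+e$ is compatible with $A$. By $(\star)$ for $T$, there is a label $\lambda$ such that $B+e$ is outside $\lambda$ and $T[\lambda]=(A^*,x^*)$ with $x^*\le x$. Thus $\lambda$ separates $(A^*,B+e)$, and in particular $e\notin A^*$. By Lemma~\ref{lem:ex}(b), some $\mu\in N(\lambda,e)$ separates $(A^*+e,B)$. The algorithm offers $(A^*+e,\,x^*+y)$ to this $\mu$. Hence $T'[\mu]$ ends with weight at most $x+y$, and $B$ is outside $\mu$, as required.

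By~\eqref{eq:count}, every operation takes at most $r\cdot2^{O(s)}k^{O(1)}\le2^{k+O(s)}\log n$ time. This proves Theorem~\ref{thm:drs}, and with it Theorem~\ref{thm:kpath}.\qed

\subsection{Proof of Theorem~\ref{thm:semi}.}\label{sec:semi}

Let $\vec L[A,\lambda]=\bar1$ iff $A$ is inside $\lambda$, and $\vec R[\lambda,B]=\bar1$ iff $B$ is outside $\lambda$. Then (P1) holds, and $\vec D=\vec L\vec R$ by Lemma~\ref{lem:ex}(a) and idempotence. For (P2), define
\[
\vec b'[\lambda]:=\lcu_{B\text{ outside }\lambda}\ \sigma(\lambda,B),
\qquad\text{where}\quad
\sigma(\lambda,B):=\sum_{\substack{\mu\in N(\lambda,e)\\ e\notin B,\ B+e\text{ outside }\mu}}\vec b[\mu].
\]

\noindent\emph{First inequality.}
The entry $(\vec b\vec R\vec C_e^\intercal)[B]$ is the same sum as $\sigma(\lambda,B)$, but taken without the restriction $\mu\in N(\lambda,e)$. So $(\vec b\vec R\vec C_e^\intercal)[B]\preceq\sigma(\lambda,B)\preceq\vec b'[\lambda]$ whenever $B$ is outside $\lambda$. Summing over these $\lambda$ gives $\vec b\vec R\vec C_e^\intercal\preceq\vec b'\vec R$.

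\medskip\noindent\emph{Second inequality.}
Let $\vec b\preceq\vec a\vec L$, and let $A+e$ be inside $\lambda$. For each $B$ outside $\lambda$, Lemma~\ref{lem:ex}(b) gives a label $\mu\in N(\lambda,e)$ that separates $(A,B+e)$, so $\sigma(\lambda,B)\preceq\vec b[\mu]\preceq\vec a[A]$. Hence $\vec b'[\lambda]\preceq\vec a[A]$. Summing over these $A$ gives $\vec b'\preceq\vec a\vec C_e\vec L$.

\medskip\noindent\emph{Run time.}
Let $e\in V_i$. For $B$ outside $\lambda$, the value $\sigma(\lambda,B)$ depends only on $Z:=h(B_i)$. If $h(e)\in Z$, the sum is empty. Otherwise it runs over the $\mu\in N(\lambda,e)$ whose $i$th pair $(F,p)$ satisfies $F\cap(Z+h(e))=\emptyset$ and $|Z|+1\le k_i-p$. The sets $Z$ that occur are exactly the subsets of $(h([n])\cap I_i)\setminus F_i$ of size at most $k_i-p_i$, and there are at most $(u+1)^s$ of them. We record the images $h([n])$ during preprocessing. Then $\vec b'$ can be computed with $r\cdot k^{O(s)}\le2^{k+O(\sqrt k\log^{3/2}k)}\log n$ time and semiring operations.\qed

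\end{document}
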